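# Biharmonic maps into non-positive curvature: the optimal energy condition and complete counterexamples to the generalized Chen conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakauchi, Urakawa and Gudmundsson proved that a biharmonic map $\varphi$ from a complete manifold to a non-positively curved manifold is harmonic if its energy and bienergy are both finite. Later improvements keep an integrability hypothesis on the tension field. We remove it: $|d\varphi|\in L^p$ alone implies harmonicity when $2\le p<\infty$. We find the exact admissible growth of the $p$-energy, and we show that the statement fails for every other $p\in(0,\infty]$. For $p=\infty$ it fails even for isometric embeddings. This disproves the global generalized Chen conjecture in every dimension $m\ge2$ and every codimension.

## 1. Introduction

Manifolds are smooth, connected and without boundary, maps are smooth, and $\Delta=\operatorname{tr}\nabla^2$. A map $\varphi:(M^m,g)\to(N,h)$ with tension field $\tau=\operatorname{tr}\nabla d\varphi$ is *harmonic* if $\tau=0$. It is *biharmonic* if
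$$\Delta\tau+\sum_i R^N(\tau,d\varphi(e_i))d\varphi(e_i)=0. \tag{1}$$
We write $K_N$ for the sectional curvature of $N$. We fix $o\in M$ and put
$$B_r=B_r(o),\qquad E_p(r)=\int_{B_r}|d\varphi|^p .$$

### Previous results

Let $M$ be complete, $K_N\le0$, and $\varphi$ biharmonic. Nakauchi, Urakawa and Gudmundsson [NUG] proved that $\varphi$ is harmonic if $|\tau|\in L^2$ and either $|d\varphi|\in L^2$ or $\operatorname{Vol}M=\infty$. Maeta [M1] allowed other exponents for $\tau$. The strongest version I know is due to Luo [L2]:

> If $|\tau|\in L^s$ for some $1<s<\infty$, and either $|d\varphi|\in L^p$ for some $1\le p\le\infty$ or $\operatorname{Vol}M=\infty$, then $\varphi$ is harmonic.

Luo notes that the infinite-volume case is implicit in [BFO]. For biharmonic functions on manifolds with a pole and $\operatorname{Ric}\ge0$, Bravo and Cortissoz [BC] bound $\Delta u$ locally in $L^2$ by $du$, using Bochner's formula.

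The generalized Chen conjecture asserted that biharmonic submanifolds of non-positively curved manifolds are minimal. Ou and Tang [OT] disproved it by incomplete examples. This left the global version [M1, Conjecture 3]:

> Every **complete** biharmonic submanifold of a manifold of non-positive sectional curvature is minimal.

It is known in the following cases, among others. Here $H$ is the mean curvature vector.

- $|H|\in L^s$ for some $0<s<\infty$ ([NUG] for $s=2$, and [L1]), or more generally $\int_{B_r}|H|^s$ grows polynomially [DDW].
- The immersion is proper, $N$ is complete, and $K_N\ge-C(1+d)^\alpha$ with $\alpha<2$, where $d$ is the distance from a point of $N$ [M2].
- The submanifold is a hypersurface of a space form [FHY].

### New results

**Theorem 1.** *Let $M$ be complete, $K_N\le0$, and $\varphi:M\to N$ biharmonic. Let $2\le p<\infty$.*

**(a)** *For $0<r<R$,*
$$\|\tau\|_{L^p(B_r)}\le\frac{p}{R-r}\,\|d\varphi\|_{L^p(B_R)} .$$

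**(b)** *The map $\varphi$ is harmonic if*
$$\int_{r_0}^\infty\Big(\frac{r}{E_p(r)}\Big)^{1/(p-1)}dr=\infty\quad\text{for every }r_0>0. \tag{2}$$
*In particular, **every biharmonic map of finite energy is harmonic**. It is enough that $E_2(r)=O(r^2\log r)$, or that $|d\varphi|\in L^p$.*

**(c)** *If $|d\varphi|$ is bounded and $\mathfrak h=\limsup_{r\to\infty}r^{-1}\log\operatorname{Vol}B_r$ is finite, then*
$$\sup|\tau|\le\mathfrak h\,\sup|d\varphi| .$$
*In particular, Lipschitz biharmonic maps are harmonic if $M$ has subexponential volume growth.*

Nothing is assumed about $\tau$ or about the curvature of $M$. Equality holds in (c) for the function $\log y$ on the upper half-space $\mathbb H^m$, since $|d\log y|=1$, $\Delta\log y=1-m$ and $\mathfrak h=m-1$.

The next two theorems show that condition (2) and the range $2\le p<\infty$ are both optimal.

**Theorem 2.** **(a)** *Let $m\ge2$ and $2\le p<\infty$. Let $\Psi:[1,\infty)\to(0,\infty)$ be any nondecreasing function with $\int_1^\infty(r/\Psi(r))^{1/(p-1)}dr<\infty$. There are a complete $M^m$ of finite volume and a function $u$ on it with $\Delta u=1$ and $\int_{B_r}|du|^p=O(\Psi(r))$.*

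**(b)** *For every $m\ge3$ there are a complete $M^m$ and a bounded, non-harmonic, biharmonic function $u$ on it with $|du|\in L^p$ for all $0<p<2$.*

**Theorem 3.** *Let $n>m\ge2$ and $\alpha>2$. There is a complete manifold $N$, diffeomorphic to $\mathbb R^n$, with*
$$-C(1+d)^\alpha\le K_N\le-1,$$
*which contains a complete, properly embedded, biharmonic submanifold diffeomorphic to $\mathbb R^m$ on which $|H|$ lies between two positive constants.*

Thus the global generalized Chen conjecture is false, already for properly embedded surfaces in Hadamard 3-manifolds. It is true for $m=1$, by Theorem 1(b). The condition $\alpha>2$ cannot be weakened (Section 5).

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

## 2. Proof of Theorem 1

We use (1) and $K_N\le0$ only through their consequence $\langle\Delta\tau,\tau\rangle\ge0$. The first step is a Caccioppoli inequality of the kind used in [NUG, M1]. We then pair it with $\tau=\operatorname{div}d\varphi$, using different powers of the cutoff, so that the integral of $|\tau|^p$ can be absorbed.

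The section $\Phi=|\tau|^{p-2}\tau$ is $C^1$, where $|\tau|^0=1$. Its derivative is $\nabla\Phi=|\tau|^{p-2}Z$, with
$$Z=\nabla\tau+(p-2)\,d|\tau|\otimes\frac{\tau}{|\tau|}\ \text{ where }\tau\ne0,\qquad Z=\nabla\tau\ \text{ where }\tau=0 .$$

**Lemma 4.** *For every compactly supported Lipschitz function $\psi$,*
$$\int|\tau|^{p-2}\,|\psi Z+d\psi\otimes\tau|^2\le\int|\tau|^p|d\psi|^2, \tag{3}$$
$$\int\psi^2|\tau|^{p-2}|\nabla\tau|^2\le4\int|\tau|^p|d\psi|^2. \tag{4}$$

*Proof.* Where $\tau\neq0$, put $e=\tau/|\tau|$ and write $\nabla\tau=d|\tau|\otimes e+Y$, where $Y$ takes values in $e^\perp$. Then $Z=(p-1)d|\tau|\otimes e+Y$. Hence
$$|\nabla\tau|^2\le|Z|^2\le(p-1)\langle\nabla\tau,Z\rangle,\qquad \langle Z,d\psi\otimes\tau\rangle=(p-1)\langle\nabla\tau,d\psi\otimes\tau\rangle .$$
These relations also hold where $\tau=0$. Since $\langle\Delta\tau,\psi^2\Phi\rangle\ge0$, integration by parts gives
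$$0\ge(p-1)\int\langle\nabla\tau,\nabla(\psi^2\Phi)\rangle\ge\int|\tau|^{p-2}\big(\psi^2|Z|^2+2\psi\langle Z,d\psi\otimes\tau\rangle\big).$$
Adding $\int|\tau|^p|d\psi|^2$ gives (3). The triangle inequality and $|\nabla\tau|\le|Z|$ then give (4). ∎

**Lemma 5.** *Let $\rho=\operatorname{dist}(o,\cdot)$, $a\ge0$ and $dv_a=e^{-a\rho}dv_g$. Let $\eta$ be a compactly supported Lipschitz function with $0\le\eta\le1$ and $|d\eta|\le L$, and let $U=\{\eta>0\}$. Then*
$$\|\eta\tau\|_{L^p(v_a)}\le(pL+a)\,\|d\varphi\|_{L^p(U,v_a)} .$$

*Proof.* Put $w=\eta^pe^{-a\rho}$, $\psi=\eta\sqrt w$ and $I=\int w|\tau|^p<\infty$. Then
$$d\psi=\sqrt w\,\Big(\big(\tfrac p2+1\big)d\eta-\tfrac a2\eta\,d\rho\Big).$$
Define also
$$\theta=\sqrt w\,\Big(\big(\tfrac p2-1\big)d\eta-\tfrac a2\eta\,d\rho\Big).$$
Almost everywhere, $dw=\eta^{-1}\sqrt w\,(d\psi+\theta)$ on $U$ and $dw=0$ off $U$. Integrating by parts,
$$I=-\int\langle d\varphi,\nabla(w\Phi)\rangle=-\int_U\frac{\sqrt w}{\eta}|\tau|^{p-2}\big\langle d\varphi,\ (\psi Z+d\psi\otimes\tau)+\theta\otimes\tau\big\rangle .$$
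By Cauchy–Schwarz and (3),
$$I\le\Big(\int_U(\eta|\tau|)^{p-2}|d\varphi|^2dv_a\Big)^{1/2}\Big[\Big(\int|\tau|^p|d\psi|^2\Big)^{1/2}+\Big(\int|\tau|^p|\theta|^2\Big)^{1/2}\Big].$$
The square bracket is at most $(pL+a)I^{1/2}$. By Hölder's inequality, the first factor is at most $I^{1/2-1/p}\|d\varphi\|_{L^p(U,v_a)}$. If $I>0$, divide by $I^{1-1/p}$. If $I=0$, there is nothing to prove. ∎

Let $\eta_{r,R}=\min\{1,(R-\rho)_+/(R-r)\}$. It has compact support because $M$ is complete.

**Proof of (a).** Apply Lemma 5 with $a=0$ and $\eta=\eta_{r,R}$.

**Proof of (c).** If $a>\mathfrak h$, then $v_a(M)<\infty$. Take $\eta=\eta_{r,2r}$ in Lemma 5 and let $r\to\infty$. For every $p\ge 2$ this gives
$$\|\tau\|_{L^p(v_a)}\le a\,v_a(M)^{1/p}\sup|d\varphi| .$$
Let $p\to\infty$, and then let $a\downarrow\mathfrak h$.

**Proof of (b).** Suppose $\tau\not\equiv0$. Put $p'=p/(p-1)$ and, for large $k$,
$$r_k=2^k,\qquad V_k=\operatorname{Vol}B_{r_k},\qquad T_k=\int_{B_{r_k}}|\tau|^p>0,\qquad x_k=\Big(\frac{r_k^p}{E_p(r_{k+1})}\Big)^{1/(p-1)} .$$
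The integral in (2) over $[r_{k+1},r_{k+2}]$ is at most $Cx_k$, so $\sum x_k=\infty$. By (a),
$$x_k\le C\,T_k^{\,1-p'} . \tag{5}$$
Therefore $\liminf T_k/r_k^2=0$, since otherwise $\sum x_k$ would be dominated by a convergent geometric series.

Apply (4) with $\psi=\eta_{r_{k-1},r_k}$ along a subsequence realizing this lower limit. It follows that $\nabla\tau=0$ wherever $\tau\ne0$. Hence $d|\tau|^2=0$ everywhere. So $|\tau|$ is a constant $c_0>0$ and $\nabla\tau\equiv0$.

Now take $\eta=\eta_{r_k,r_{k+1}}$. Then
$$c_0^2V_k\le\int\eta|\tau|^2=-\int\langle d\varphi,d\eta\otimes\tau\rangle\le\frac{c_0}{r_k}E_p(r_{k+1})^{1/p}(V_{k+1}-V_k)^{1/p'} .$$
Thus $x_k\le C(V_{k+1}-V_k)V_k^{-p'}$. Also, (5) now reads $x_k\le CV_k^{1-p'}$. Together these give
$$x_k\le C\,\frac{\min\{V_k,\,V_{k+1}-V_k\}}{V_k^{p'}}\le2^{p'}C\int_{V_k}^{V_{k+1}}s^{-p'}ds .$$
Since $p'>1$, we get $\sum x_k<\infty$, a contradiction. ∎

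## 3. Proof of Theorem 2

In this section $(T^k,g_T)$ is a flat torus of unit volume.

### Part (a)

Put $G(s)=(s/\Psi(s))^{1/(p-1)}$ and
$$J(t)=\int_1^\infty e^{-t^2/s^2}\,G(s)\,\frac{ds}{s}.$$
The function $J$ is smooth, positive, even and decreasing in $|t|$, and $\int_{\mathbb R}J=\sqrt\pi\int_1^\infty G<\infty$. For $r\ge2$, restricting the integral to $[r/2,r]$ and using that $\Psi$ is nondecreasing gives $J(r)\ge cG(r)$.

Let $M=\mathbb R\times T^{m-1}$ with the metric $dt^2+J^{2/(m-1)}g_T$. It is complete and has finite volume. Define $u(t)$ by $u'=J^{-1}\int_0^tJ$. Then $\Delta u=(Ju')'/J=1$. Taking $o\in\{t=0\}$, we have for $r\ge2$
$$\int_{B_r}|du|^p\le C\int_{-r}^rJ^{1-p}\,dt\le Cr\,G(r)^{1-p}=C\Psi(r). \qquad\blacksquare$$

### Part (b)

Given smooth positive functions $J,V$ on $\mathbb R$, equip $M=\mathbb R\times S^1\times T^{m-2}$ with
$$g=dt^2+V^{-1}d\theta^2+(J^2V)^{1/(m-2)}g_T .$$
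This metric is complete, because $t$ is proper and $|dt|=1$. Its volume density is $J$, and
$$\Delta\big(y(t)\cos\theta\big)=(\mathcal Ly)\cos\theta,\qquad \mathcal Ly=\frac{(Jy')'}{J}-Vy .$$
We will choose $V$ with very narrow spikes. These contribute little to the integral of $V^{p/2}$ when $p<2$.

**A family of solutions.** Let
$$W=te^{t^4},\qquad z=\frac\pi8-\frac14\arctan(2t^2),\qquad D=W'z^2 .$$
Then $0<z<1$, $z'=-W/W'$ and $0<D\le(1+4t^4)e^{t^4}$. For a smooth function $q$, to be chosen so that $V>0$, set
$$v=\exp\int_0^tq,\qquad y=\frac vz,\qquad J=\frac D{v^2},\qquad V=\frac1z+q'+\frac{D'}Dq-q^2 .$$
Since $Jv'=Dq/v$, we have $(Jv')'/J=v\,(q'+qD'/D-q^2)$. Hence $\mathcal Lv=-y$. Since $Jy^2=W'$, we also have
$$J(y\,\mathcal Lv-v\,\mathcal Ly)=\big(J(yv'-vy')\big)'=(Jy^2z')'=-W'=-Jy^2 .$$
Hence $\mathcal Ly=0$. So $u=v\cos\theta$ satisfies $\Delta u=-y\cos\theta\not\equiv0$ and $\Delta^2u=0$.

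**Choice of $q$.** Put
$$\omega=e^{-t^6},\qquad\gamma=\frac1z-\omega>0,\qquad\delta=\frac{\omega}{2(1+|D'/D|)}\le\frac12 .$$
Divide each interval $[k,k+1]$, $k\in\mathbb Z$, into finitely many closed intervals $I$ so short that $\int_I\gamma\le\min_I\delta$. Enumerate all these intervals as $I_1,I_2,\dots$, and let $D_j=\max_{I_j}D$.

Choose a smooth $S_j\ge0$ with $\int S_j=\int_{I_j}\gamma$, supported in a subinterval of the interior of $I_j$ of length
$$\ell_j\le\big(2^j(1+D_j)\big)^{-j}.$$
The sum $S=\sum_jS_j$ is locally finite. Define $q(t)=\int_0^t(S-\gamma)$.

The function $q$ vanishes at the endpoints of every $I_j$, so $|q|\le\delta$ everywhere. Consequently $|qD'/D-q^2|\le\omega/2$. Since $1/z+q'=S+\omega$, we obtain
$$0<S+\tfrac12\omega\le V\le S+\tfrac32\omega .$$
Moreover $q\in L^1(\mathbb R)$, so $v$ lies between two positive constants and $u$ is bounded.

**Integrability.** We have $|du|^2\le v^2(q^2+V)\le v^2(S+2\omega)$. Thus, for $0<p<2$,
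$$\int_M|du|^p\le C\int_{\mathbb R}D\,\omega^{p/2}+C\sum_j\int_{I_j}D\,S_j^{p/2}.$$
The first integral is finite. By Hölder's inequality and $\int S_j\le1$, the $j$-th term of the sum is at most $D_j\ell_j^{1-p/2}$. This is at most $2^{-j}$ once $j(1-p/2)\ge1$. ∎

## 4. Proof of Theorem 3

We first treat $n=m+1$. We construct a manifold $(M,g)$ with a bounded positive function $f$ and a bounded symmetric 2-tensor $A$ such that
$$\Delta f=mf,\qquad\operatorname{tr}A=f,\qquad\operatorname{div}\Big(fA-\frac{f^2}4\,g\Big)=0. \tag{6}$$
We then build an ambient metric in which a small multiple of $A$ is the shape operator of $M$.

Two classical ideas lie behind (6). A bounded positive solution of the first equation exists exactly when $M$ is stochastically incomplete (see [G]). The last equation is the conservation law for the biharmonic stress-energy tensor (see [LMO]). We verify everything we need directly.

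### Step 1. The manifold $M$

Let $\beta=\alpha/2>1$. Choose a smooth function $\Theta$ on $[0,\infty)$ that vanishes near $0$, has $\Theta''\ge0$, and satisfies $\Theta''=r^{\beta-1}$ for $r\ge1$. Set
$$\sigma=e^{\Theta}\sinh r,\qquad\kappa=\frac{\sigma'}\sigma=\coth r+\Theta',\qquad (M,g)=\big(\mathbb R^m,\ dr^2+\sigma^2g_{S^{m-1}}\big).$$
This metric is smooth and complete, and it is hyperbolic near the origin $o$. We have $\kappa\ge1$. For $r\ge1$ we have $cr^\beta\le\kappa\le Cr^\beta$ and $\kappa'=O(\kappa)$.

Put
$$k_1=\sigma''/\sigma=\kappa^2+\kappa',\qquad k_2=\kappa^2-\sigma^{-2}.$$
Both are at least $\kappa^2-\sinh^{-2}r$. Since $\kappa\ge\coth r$, this quantity is at least $\max\{1,\kappa^2\tanh^2r\}$. Therefore
$$k_i\ge1\quad(r>0),\qquad\tfrac12\kappa^2\le k_i\le C\kappa^2\quad(r\ge1). \tag{7}$$

### Step 2. The function $f$

Let $f(r)$ be the solution of the linear equation
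$$f''+(m-1)\kappa f'=mf$$
that equals $\cosh r$ near $0$. It is smooth on $M$ and satisfies $\Delta f=mf$. From $(\sigma^{m-1}f')'=m\sigma^{m-1}f$ we see that $f$ is increasing and $f\ge1$. For $r\ge2$, since $\sigma$ is also increasing,
$$\frac{f'(r)}{f(r)}\le\frac{m}{\sigma(r)^{m-1}}\int_0^r\sigma^{m-1}\le\frac{2m}{\sigma(r)^{m-1}}\int_{r/2}^r\frac{(\sigma^{m-1})'}{(m-1)\kappa}\le Cr^{-\beta}.$$
Because $\beta>1$, the function $f$ is bounded. It follows that $f'$, $\kappa f'$ and $f''$ are bounded for $r\ge1$.

### Step 3. The tensor $A$

Define
$$P=\Big(\frac1m-\frac14\Big)\sigma^{-m}\int_0^rf^2\,(\sigma^m)',\qquad\lambda=\frac Pf+\frac f4,\qquad\mu=\frac{f-\lambda}{m-1},$$
$$A=\lambda\,dr^2+\mu\,\sigma^2g_{S^{m-1}} .$$
Then $\operatorname{tr}A=f$, and
$$P'=\kappa\big((1-\tfrac m4)f^2-mP\big). \tag{8}$$
The tensor $fA-\frac14f^2g$ has radial eigenvalue $P$ and spherical eigenvalue $Q=f\mu-\frac14f^2$. These satisfy $P+(m-1)Q=(1-\frac m4)f^2$. The divergence of the tensor is $\big(P'+(m-1)\kappa(P-Q)\big)dr$, which vanishes by (8). So (6) holds for $r>0$.

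Near $o$ we have $f^2=1+\sigma^2$ and $df=\sigma\,dr$. There $P=(\frac1m-\frac14)\big(1+\frac m{m+2}\sigma^2\big)$, so $\lambda$ and $\mu$ are smooth functions of $f$, and
$$A=\mu\,g+\frac{m-4}{2(m-1)(m+2)}\,\frac{df\otimes df}{f}.$$
Hence $A$ is smooth at $o$, and (6) holds on all of $M$.

The function $P$ is bounded, being a constant multiple of a weighted average of $f^2$. By (8) and its derivative, $P'=O(\kappa)$ and $P''=O(\kappa^2)$ for $r\ge1$. Thus $A$ is bounded, and
$$|\lambda^{(j)}|+|\mu^{(j)}|\le C\kappa^j\qquad(r\ge1,\ j=0,1,2). \tag{9}$$

### Step 4. The ambient metric and the biharmonic equation

Fix $\chi\in C_c^\infty((-1,1))$ with $\chi(t)=t$ near $0$. On $N=\mathbb R\times M$ put
$$h_\varepsilon=dt^2+\cosh^2t\,\big(g+2\varepsilon\chi(t)A\big). \tag{10}$$
Since $A$ is bounded, $h_\varepsilon\ge\frac12(dt^2+g)$ for small $\varepsilon>0$. So $h_\varepsilon$ is a complete metric, and $x\mapsto(0,x)$ is a proper isometric embedding of $(M,g)$.

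Let $\nu=\partial_t$, and regard $A$ as an endomorphism using $g$. The operator $S_t=\nabla\nu$ on the level set $\{t\}\times M$ is
$$S_t=\tanh t\cdot\mathrm{Id}+\varepsilon\chi'\,(\mathrm{Id}+2\varepsilon\chi A)^{-1}A .$$
Thus $S_0=\varepsilon A$, and the embedding has tension field
$$\tau=mH=-\varepsilon f\nu .$$
In particular $|H|$ lies between two positive constants.

Along $t=0$, the traced Riccati and Codazzi equations give
$$\operatorname{Ric}^N(\nu,\nu)=-\partial_t\operatorname{tr}S_t-|S_0|^2=-(m-2\varepsilon^2|A|^2)-\varepsilon^2|A|^2=-m+\varepsilon^2|A|^2,$$
$$\operatorname{Ric}^N(\nu)^\top=\operatorname{div}S_0-\nabla\operatorname{tr}S_0=\varepsilon(\operatorname{div}A-\nabla f).$$
The Gauss formula gives $\Delta\nu=\varepsilon\operatorname{div}A-\varepsilon^2|A|^2\nu$. Also $\sum_iR^N(\nu,e_i)e_i=\operatorname{Ric}^N(\nu)$. Therefore
$$\begin{aligned}
\Delta(f\nu)+\sum_iR^N(f\nu,e_i)e_i
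&=(\Delta f)\nu+2\varepsilon A\nabla f+f\Delta\nu+f\operatorname{Ric}^N(\nu)\\
&=(\Delta f-mf)\nu+\varepsilon\big(2A\nabla f+2f\operatorname{div}A-f\nabla f\big)\\
&=(\Delta f-mf)\nu+2\varepsilon\operatorname{div}\big(fA-\tfrac14f^2g\big).
\end{aligned}$$
This vanishes by (6). So the embedding is biharmonic for every small $\varepsilon>0$.

### Step 5. The curvature is negative

The curvature of $h_0$ is unbounded, so continuity in $\varepsilon$ is not enough and we need uniform estimates. For $r>0$ write
$$h_\varepsilon=dt^2+a^2dr^2+b^2g_{S^{m-1}},\qquad a=e^u\cosh t,\qquad b=e^v\sigma\cosh t,$$
where $u=\frac12\log(1+2\varepsilon\chi\lambda)$ and $v=\frac12\log(1+2\varepsilon\chi\mu)$.

This is a warped product over the surface with metric $dt^2+a^2dr^2$, whose Gauss curvature is $-a_{tt}/a$. By the warped product formulas [BO], the curvature operator is block diagonal on base–base, base–fibre and fibre–fibre bivectors. The three blocks are the negatives of
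$$\frac{a_{tt}}a,\qquad\mathcal H\otimes\mathrm{Id}\ \text{ with }\ \mathcal H=\frac{\operatorname{Hess}b}{b},\qquad\frac{|\nabla b|^2-1}{b^2}\,\mathrm{Id}. \tag{11}$$
Here the Hessian and gradient are those of the base, and the last block is absent when $m=2$. Hence $-K_N$ lies between the least and greatest eigenvalues in (11).

Write $T=\tanh t$. In the orthonormal frame $e_0=\partial_t$, $e_1=a^{-1}\partial_r$, direct computation gives
$$\begin{aligned}
a_{tt}/a&=1+2Tu_t+u_t^2+u_{tt},\\
\mathcal H_{00}&=1+2Tv_t+v_t^2+v_{tt},\\
\mathcal H_{01}&=a^{-1}\big((\kappa+v_r)(v_t-u_t)+v_{tr}\big),\\
\mathcal H_{11}&=a^{-2}\big(k_1+2\kappa v_r+v_r^2+v_{rr}-u_r(\kappa+v_r)\big)+(T+u_t)(T+v_t),\\
(|\nabla b|^2-1)/b^2&=a^{-2}(\kappa+v_r)^2-b^{-2}+(T+v_t)^2 .
\end{aligned}$$
When $u=v=0$, the eigenvalues in (11) are $1$, $L_1$ and $L_2$, where by (7)
$$L_i=\frac{k_i+\sinh^2t}{\cosh^2t}\in[1,k_i].$$
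So $h_0$ has curvature at most $-1$, including on the axis $r=0$ by continuity. We now treat $h_\varepsilon$ in three regions.

*The region $|t|\ge1$.* Here $h_\varepsilon=h_0$.

*The region $|t|\le1$, $r\le1$.* This set is compact and $h_\varepsilon\to h_0$ smoothly on it. So $K_N\le-\frac12$ there for small $\varepsilon$.

*The region $|t|\le1$, $r\ge1$.* By (9),
$$|\partial_t^i\partial_r^ju|+|\partial_t^i\partial_r^jv|\le C\varepsilon\kappa^j\qquad(i+j\le2).$$
Hence, with constants independent of $t$, $r$ and small $\varepsilon$,
$$\frac{a_{tt}}a=1+O(\varepsilon),\qquad
\mathcal H=\begin{pmatrix}1+O(\varepsilon)&O(\varepsilon\kappa)\\O(\varepsilon\kappa)&L_1+O(\varepsilon\kappa^2)\end{pmatrix},\qquad
\frac{|\nabla b|^2-1}{b^2}=L_2+O(\varepsilon\kappa^2).$$
In this region (7) gives $L_i\ge\kappa^2/(2\cosh^21)$. So the last quantity is at least $(1-C\varepsilon)L_2\ge1-C\varepsilon$. For $X=x_0e_0+x_1e_1$, the inequality $2\kappa|x_0x_1|\le x_0^2+\kappa^2x_1^2$ gives
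$$\mathcal H(X,X)\ge(1-C\varepsilon)(x_0^2+L_1x_1^2)\ge(1-C\varepsilon)|X|^2 .$$

Thus $K_N\le-\frac12$ on all of $N$ for a sufficiently small $\varepsilon>0$, which we now fix.

The same formulas, together with (7), give $K_N\ge-C(1+r)^{2\beta}$ on $N$. Since $h_\varepsilon\ge\frac12(dt^2+g)$, the distance $d$ from $(0,o)$ is at least $r/\sqrt2$. Hence $K_N\ge-C(1+d)^\alpha$. Finally, multiply both $g$ and $h_\varepsilon$ by $\frac12$. This preserves biharmonicity and gives $K_N\le-1$. The case $n=m+1$ is proved.

### Step 6. Higher codimension

Replace $(N,h)$ by $(\mathbb R\times N,\ ds^2+\cosh^2s\;h)$. This manifold is complete. Its sectional curvatures are convex combinations of $-1$ and numbers of the form $(K_N-\sinh^2s)/\cosh^2s$, so both curvature bounds persist.

It contains $N=\{s=0\}$ as a closed totally geodesic hypersurface. Therefore the tension field of the embedding of $M$, and the left side of (1), are unchanged. Repeating the construction gives every $n>m$. ∎

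## 5. The exponent in Theorem 3 is optimal

Maeta [M2] excludes such examples for $\alpha<2$. For completeness we include the endpoint $\alpha=2$. The proof is a standard maximum principle argument in the style of Omori and Cheng–Yau.

**Proposition 6.** *If $N$ is complete and $-C(1+d)^2\le K_N\le0$, then every properly immersed biharmonic submanifold $\varphi:M\to N$ is minimal.*

*Proof.* Since $\tau$ is normal, taking the divergence of $\langle d\varphi,\tau\rangle=0$ gives $|\tau|^2=-\langle d\varphi,\nabla\tau\rangle\le\sqrt m\,|\nabla\tau|$. So $u=|\tau|^2$ satisfies
$$\Delta u\ge2|\nabla\tau|^2\ge\frac2m u^2 .$$

Let $F(u)=-(1+u)^{-1/4}$ and $w=\log(1+d^2\circ\varphi)$. For $0<\delta<1$, properness implies that $F(u)-\delta w$ attains its maximum at some point $x_\delta$.

We may assume that $d^2$ is smooth near $\varphi(x_\delta)$. Indeed, lift a minimizing geodesic ending at $\varphi(x_\delta)$ to the universal cover, which is a Hadamard manifold. The squared distance from the initial point of the lift gives a smooth local upper bound for $d^2$, with equality at $\varphi(x_\delta)$.

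Hessian comparison along this geodesic gives $\operatorname{Hess}d^2\le C(1+d^2)h$ at its endpoint. So at $x_\delta$ we have $|\nabla w|\le1$ and $\Delta w\le C+\sqrt u$. At the maximum, $F'\nabla u=\delta\nabla w$ and $\Delta F(u)\le\delta\Delta w$. Therefore
$$\frac{u^2}{2m(1+u)^{5/4}}\le F'\Delta u\le\delta(C+\sqrt u)+5\delta^2(1+u)^{1/4}.$$
Thus $u^2(1+u)^{-7/4}\le C\delta$ at $x_\delta$, and so $u(x_\delta)\to0$ as $\delta\to0$. For fixed $x\in M$ we have $F(u(x))-\delta w(x)\le F(u(x_\delta))$. Letting $\delta\to0$ gives $u(x)=0$. ∎

**Scope.** Theorem 2(b) is proved only for $m\ge3$. The ambient curvature in Theorem 3 is unbounded, so that theorem does not address Chen's original conjecture in Euclidean space.
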